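\documentclass[a4paper,10pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sch}{Sch}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bs}{\mathcal{S}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Repeated averaging and invariant distributions for minimal
  circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \textbf{Abstract:} We give a short proof of the theorem of Avila and
  Kocsard that every invariant distribution of a smooth circle
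  diffeomorphism with irrational rotation number is a multiple of its
  invariant measure. The proof treats all rotation numbers at once,
  and uses neither the Herman--Yoccoz theorem nor renormalization. It
  also shows that class $C^{2k+2}$ is enough to deal with
  distributions of order $k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many questions about a diffeomorphism $F$ of a closed manifold lead to
the cohomological equation
\begin{equation}
  \label{eq:CE}
  u\circ F-u=\phi,
\end{equation}
in which $\phi$ is prescribed and $u$ is sought (see \cite{katok} for
a survey). If (\ref{eq:CE}) has a smooth solution, then $\phi$ is
annihilated by every $F$-invariant distribution. By the Hahn--Banach
theorem, there is no other obstruction to solving the equation
approximately. One would therefore like to know these distributions,
and in particular whether there are any besides the invariant
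measures.

\subsection{Invariant distributions on the circle}

For an irrational rotation, Fourier series show at once that there are
none. A smooth circle diffeomorphism with irrational rotation number
is topologically conjugate to a rotation, but the conjugacy can be
singular, and then it carries no information about distributions of
positive order. Avila and Kocsard \cite{AK} proved that the answer is
nevertheless the same:

\begin{theoremA}[Avila--Kocsard]
  If an orientation-preserving $C^\infty$ diffeomorphism $F$ of the
  circle $\T$ has irrational rotation number, then every $F$-invariant
  distribution is a real multiple of the unique $F$-invariant
  probability measure.
\end{theoremA}

The purpose of this note is to give a simple proof of Theorem~A. We
obtain it from the following statement in finite regularity.

\begin{theoremB}
  Let $k\geq1$, and let $F$ be an orientation-preserving $C^{2k+2}$
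  diffeomorphism of $\T$ with irrational rotation number. Then every
  $F$-invariant distribution of order at most $k$ is a real multiple
  of the unique $F$-invariant probability measure.
\end{theoremB}

The finite regularity theorem of \cite[\S7]{AK} reaches this
conclusion for diffeomorphisms of class $C^{6k+5}$ whose rotation
number is sufficiently well approximated by rationals.

\subsection{Earlier work and the method of proof}

The proof in \cite{AK} has two cases. For Diophantine rotation numbers
it invokes the Herman--Yoccoz linearization theorem
\cite{herman,yoccoz-ens}. For Liouville ones it renormalizes fibered
$\Z^2$-actions at scales where the rational approximation is very
good, and relies on a refined estimate from Yoccoz's thesis
\cite{yoccoz-thesis}. Navas and Triestino \cite{NT} later found a
short argument for distributions of order one, valid in class
$C^{1+bv}$ and based on the automorphic measures of Douady and Yoccoz
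\cite{DY}. It was extended to multicritical circle maps in \cite{FGN},
again for order one only.

Our argument is as follows. Let $q_n$ and $q=q_{n+1}$ be consecutive
closest return times, let $M$ be the largest displacement of
$F^{q_n}$, and consider the average
$\Av\psi=\frac1q\sum_{i<q}\psi\circ F^i$, which is cohomologous to
$\psi$. For $\psi$ of zero mean, the Denjoy--Koksma inequality bounds
the supremum of $q\Av\psi$ by the variation of $\psi$. For the
functions we meet, interpolation bounds the variation of $\Av\psi$ by
a positive power of $M$ times that supremum, up to a negligible error.
So each application of $\Av$ gains a power of $M$, and a fixed number
of applications gains a large power (Proposition~\ref{pro:variation}).
An explicit partition of unity then turns the result into a
cohomologous function that is small in $C^k$.

The only dynamical results we quote are the basic facts of Denjoy
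theory listed in Proposition~\ref{pro:denjoy}. Some of the ingredients
that we prove are also known. Lemma~\ref{lem:distortion} and
Proposition~\ref{pro:yoccoz}, together with their proofs, come from
Yoccoz \cite{yoccoz-ens}. From \cite{AK} we take the idea of moving
the cocycle to a neighborhood of a point of largest displacement, and
the bound (\ref{eq:top}), which is proved there on a shorter interval.
Interpolating between $C^0$ bounds and bounds on high derivatives is a
standard tool of \cite{herman,yoccoz-ens}. Finally, smoother weights
are known to accelerate Birkhoff averages over Diophantine rotations
\cite{DasYorke}. To our knowledge, the iteration in
Proposition~\ref{pro:variation}, which needs neither a smooth
conjugacy nor an arithmetic condition, is new.

\subsection{An open question}

For $k=1$ the result of \cite{NT} is stronger than Theorem~B, which
suggests that the exponent $2k+2$ can be lowered in general.

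\begin{question}
  Does Theorem~B hold for diffeomorphisms of class $C^{k+1}$?
\end{question}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and calculus}

Functions on $\T=\R/\Z$ are regarded as $1$-periodic functions on
$\R$. We write $\|\psi\|_E=\sup_E|\psi|$ and
$\|\psi\|=\|\psi\|_\R$. For periodic $\psi$ we put
$\|\psi\|_{C^s}=\max_{0\leq t\leq s}\|D^t\psi\|$ and
$\Var\psi=\int_0^1|D\psi|$.

We use three facts from calculus. The first is Fa\`a di Bruno's
formula: for $s\geq1$, the derivative $D^s(\psi\circ g)$ is a linear
combination, with universal coefficients, of the products
\begin{equation}
  \label{eq:faa}
  (D^l\psi\circ g)\,D^{t_1}g\cdots D^{t_l}g,
  \qquad l,t_1,\dots,t_l\geq1,\quad t_1+\dots+t_l=s.
\end{equation}

The second is the chain rule for the Schwarzian derivative
$\Sch g=D^2\log Dg-\frac12(D\log Dg)^2$, namely
$\Sch(g_1\circ g_2)=(\Sch g_1\circ g_2)(Dg_2)^2+\Sch g_2$.

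The third is the interpolation inequality: if $\Phi$ is $C^r$ on a
compact interval $W$ of length $2L$, then
\begin{equation}
  \label{eq:interpolation}
  \|D^s\Phi\|_W\leq C_r\,L^{-s}
  \big(\|\Phi\|_W+L^r\|D^r\Phi\|_W\big),\qquad 0\leq s\leq r.
\end{equation}
To see this, rescale so that $L=1$ and let $P$ be the Taylor
polynomial of $\Phi$ of degree $r-1$ at the midpoint. The derivatives
of $\Phi-P$ of orders $0,\dots,r$ are bounded by $\|D^r\Phi\|_W$, and
those of $P$ by a constant times $\|P\|_W$, since $P$ lies in a fixed
finite-dimensional space.

\subsection{Cocycles and invariant distributions}

Let $F$ be an orientation-preserving $C^r$ diffeomorphism of $\T$ and
$f\colon\R\to\R$ a lift of $F$. The Birkhoff sums of a function
(or \emph{cocycle}) $\psi\in C^r(\T)$ are
\[
  \Bs^a\psi=\sum_{i=0}^{a-1}\psi\circ f^i .
\]
The operators $\Bs^a$ commute with one another. We say that $\psi$ and
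$\psi'$ are \emph{cohomologous}, and write $\psi\sim\psi'$, if
$\psi-\psi'=u\circ f-u$ for some $u\in C^r(\T)$. This relation is
compatible with linear combinations, and $\psi\circ f^i\sim\psi$ for
all $i\geq0$.

A \emph{distribution of order at most} $k\leq r$ is a continuous
linear functional $T$ on $C^k(\T)$. It is \emph{invariant} if
$T(u\circ f)=T(u)$ for all $u\in C^k(\T)$, in which case it takes
equal values on cohomologous functions. When $F$ is $C^\infty$, an
invariant distribution is a continuous linear functional on
$C^\infty(\T)$ with the same property for smooth $u$. As $\T$ is
compact, such a functional extends continuously to $C^k(\T)$ for some
$k\geq1$, and the extension is invariant by density. Hence Theorem~B
implies Theorem~A.

\subsection{Continued fractions and Denjoy theory}

Suppose that $F$ is $C^2$ and that the rotation number $\alpha$ of $f$
is irrational. Let $\mu$ be the unique $F$-invariant probability
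measure. The convergents $p_n/q_n$ of $\alpha$ satisfy
$q_n\leq q_{n+1}$ and
\begin{equation}
  \label{eq:det}
  q_np_{n+1}-q_{n+1}p_n=(-1)^n.
\end{equation}
Put $f_n=f^{q_n}-p_n$, let $I_n(x)$ be the closed interval with
endpoints $x$ and $f_n(x)$, and set
\[
  m_n(x)=|f_n(x)-x|,\qquad M_n=\max_{x} m_n(x).
\]
Since $f$ commutes with $f_n$, we have $f^i(I_n(x))=I_n(f^i(x))$. The
following facts are classical; see \cite{herman} or
\cite[Chapter~I]{MS}.

\begin{proposition}
  \label{pro:denjoy}
  For all $n\geq2$ and $x\in\R$:
  \begin{enumerate}
  \item[(i)] $m_n(x)>0$ and $M_{n+1}\leq M_n$. Moreover $M_n\to0$ as
    $n\to\infty$.
  \item[(ii)] Modulo $1$, the intervals $f^i(I_n(x))$ with
    $0\leq i<q_{n+1}$ have disjoint interiors, and those with
    $0\leq i<2q_{n+1}$ cover $\T$.
  \item[(iii)] (Denjoy--Koksma inequality.) If $\psi\in C^1(\T)$ and
    $\int\psi\dd\mu=0$, then $\|\Bs^{q_n}\psi\|\leq\Var\psi$.
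  \item[(iv)] (Denjoy inequality.) $\|\log Df_n\|\leq\Var(\log Df)$.
  \end{enumerate}
\end{proposition}

Items (i) and (ii) are read off from the rotation through Denjoy's
topological conjugacy. In particular, $M_{n+1}\leq M_n$ comes from the
inclusion $I_{n+1}(x)\subset I_n(f_n^{-1}(x))$.

\section{$C^r$-estimates near a point of largest displacement}
\label{sec:estimates}

For the rest of the paper we fix $k\geq1$ and set
\[
  r=2k+2,\qquad \delta=\frac1{4r},\qquad J=2r^2,\qquad N=J+3.
\]
We fix a lift $f$ of a diffeomorphism $F$ as in Theorem~B. The letter
$C$ stands for positive constants that depend only on $f$ and $k$, and
may change from one occurrence to the next. The integer $n$ is assumed
large in terms of $f$ and $k$, and we abbreviate
\[
  q=q_{n+1},\qquad I=I_n,\qquad m=m_n,\qquad M=M_n<1,\qquad
  \lambda(x)=\frac{\sqrt M}{m(x)}.
\]

\subsection{Estimates for the iterates}

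\begin{lemma}
  \label{lem:distortion}
  For $0\leq i<(N+2)q$ we have, on all of $\R$,
  \begin{equation}
    \label{eq:distortion}
    C^{-1}\,\frac{m\circ f^i}{m}\leq Df^i\leq C\,\frac{m\circ f^i}{m}.
  \end{equation}
  Consequently, with the sums taken over the same range of $i$,
  \begin{equation}
    \label{eq:sums}
    Df^i\leq \frac{CM}{m}\leq C\lambda,\qquad
    \sum_i Df^i\leq\frac Cm,\qquad
    \sum_i (Df^i)^2\leq C\lambda^2.
  \end{equation}
\end{lemma}

\begin{proof}
  By Proposition~\ref{pro:denjoy}(ii), the lengths $m(f^i(x))$ of the
  intervals $f^i(I(x))$, $0\leq i<(N+2)q$, add up to at most $N+2$.
  Hence $\log Df^i=\Bs^i\log Df$ oscillates by at most
  $(N+2)\|D\log Df\|$ on $I(x)$. The mean of $Df^i$ over $I(x)$ is
  $m(f^i(x))/m(x)$, and (\ref{eq:distortion}) follows. It gives the
  first two estimates in (\ref{eq:sums}), and these give the third.
\end{proof}

\begin{proposition}[Yoccoz]
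  \label{pro:yoccoz}
  For $0\leq i<Nq$, $1\leq s\leq r$ and $\psi\in C^s(\T)$ we have, on
  all of $\R$,
  \begin{equation}
    \label{eq:yoccoz}
    |D^sf^i|\leq C\lambda^{s-1}Df^i,\qquad
    |D^s(\psi\circ f^i)|\leq C\|\psi\|_{C^s}\,\lambda^{s-1}Df^i.
  \end{equation}
\end{proposition}

\begin{proof}
  Write $\ell_i=\log Df^i$ and consider the statement
  \begin{equation}
    \tag{$H_s$}
    |D^t\ell_i|\leq C\lambda^t
    \qquad\text{for all } 1\leq t<s \text{ and } 0\leq i<Nq.
  \end{equation}
  It implies (\ref{eq:yoccoz}) in all orders up to $s$. For the first
  estimate, apply (\ref{eq:faa}) to $Df^i=\exp\circ\,\ell_i$. For the
  second, apply (\ref{eq:faa}) to $\psi\circ f^i$ and use the first
  estimate and $Df^i\leq C\lambda$. So it is enough to prove $(H_r)$.
  We do this by induction, using the chain rule for the Schwarzian in
  the form
  \begin{equation}
    \label{eq:schwarzian}
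    D^2\ell_i=\tfrac12(D\ell_i)^2+
    \sum_{j<i}(\Sch f\circ f^j)\,(Df^j)^2.
  \end{equation}

  We begin with $(H_2)$. Let $x_0$ be a point where $m$ is smallest,
  and hence $\lambda$ is largest. Where the periodic function
  $|D\ell_i|$ attains its maximum we have $D^2\ell_i=0$. So
  (\ref{eq:schwarzian}) and (\ref{eq:sums}) give
  \[
    \|D\ell_i\|\leq C\lambda(x_0),\qquad 0\leq i<(N+2)q.
  \]
  By Proposition~\ref{pro:denjoy}(ii), any $x$ is equal modulo $1$ to
  $f^j(y)$ for some $y\in I(x_0)$ and $0\leq j<2q$. The Denjoy
  inequality gives $|Dm|\leq C$, so $m(y)\leq Cm(x_0)$, and then
  $Df^j(y)\geq C^{-1}m(x)/m(x_0)$ by (\ref{eq:distortion}).
  Differentiating $\ell_i\circ f^j=\ell_{i+j}-\ell_j$ at $y$, we get
  for $i<Nq$
  \[
    |D\ell_i(x)|=\frac{|D\ell_{i+j}(y)-D\ell_j(y)|}{Df^j(y)}
    \leq C\lambda(x_0)\frac{m(x_0)}{m(x)}=C\lambda(x).
  \]

  Now assume $(H_s)$, where $2\leq s<r$, and differentiate
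  (\ref{eq:schwarzian}) $s-2$ times. This is allowed because $\Sch f$
  is periodic and $C^{r-3}$. The first term on the right produces
  products $D^a\ell_i\,D^b\ell_i$ with $a,b\geq1$ and $a+b=s$, each
  bounded by $C\lambda^s$. The $j$-th term of the sum produces
  products
  \[
    D^a(\Sch f\circ f^j)\,D^{b+1}f^j\,D^{c+1}f^j,
    \qquad a,b,c\geq0,\quad a+b+c=s-2.
  \]
  By (\ref{eq:yoccoz}) in orders below $s$, and since
  $Df^j\leq C\lambda$, the three factors are bounded by $C\lambda^a$,
  $C\lambda^bDf^j$ and $C\lambda^cDf^j$ respectively. Summing over $j$
  with (\ref{eq:sums}) gives $|D^s\ell_i|\leq C\lambda^s$, which
  proves $(H_{s+1})$.
\end{proof}

These estimates are best where $m$ is comparable to $M$. We will need
this to happen on an interval much longer than $M$. Choose $x^\star$
with $m(x^\star)=M$ and set
\[
  L=M^{1-\delta},\qquad W=[x^\star-L,\,x^\star+L].
\]
Since $n$ is large, $L\geq2M$. In particular $I(x^\star)\subset W$.

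\begin{lemma}
  \label{lem:window}
  On $W$ we have $m\geq M/2$, and therefore $\lambda\leq2M^{-1/2}$.
\end{lemma}

\begin{proof}
  The function $m=\pm(f_n-\mathrm{id})$ satisfies $Dm(x^\star)=0$.
  Also $|D^2m|\leq C\lambda$, by (\ref{eq:yoccoz}) and the Denjoy
  inequality. If the lemma fails, let $x\in W$ be a point closest to
  $x^\star$ with $m(x)=M/2$. Between $x^\star$ and $x$ we have
  $\lambda\leq2M^{-1/2}$, so Taylor's formula gives
  $M/2\leq CM^{-1/2}L^2=CM^{3/2-2\delta}$. As $\delta<1/4$, this is
  false for large $n$.
\end{proof}

\subsection{Estimates for averaged cocycles}

Fix $\phi\in C^r(\T)$ with $\int\phi\dd\mu=0$ and
$\|\phi\|_{C^r}\leq1$. Define
\[
  \Av=\frac1q\,\Bs^q,\qquad \phi_j=\Av^j\phi,\qquad V_j=\Var\phi_j
  \qquad(0\leq j\leq J).
\]
Each $\phi_j$ is a convex combination of the functions
$\phi\circ f^l$ with $0\leq l\leq Jq$. Hence $\phi_j\sim\phi$ and
$\int\phi_j\dd\mu=0$.

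\begin{proposition}
  \label{pro:local}
  Let $\Phi=(\Bs^a\phi_j)\circ f^b$, where $a\in\{q_n,q_{n+1}\}$,
  $0\leq b<2q$ and $0\leq j\leq J$. Then
  \[
    \|D^s\Phi\|_W\leq CL^{-s}\big(V_j+M^{k+1/4}\big),
    \qquad 0\leq s\leq r.
  \]
\end{proposition}

\begin{proof}
  The function $\Phi$ is a convex combination of sums
  $\sum_i\phi\circ f^i$, each taken over $a$ consecutive integers in
  $[0,Nq)$. By (\ref{eq:yoccoz}), (\ref{eq:sums}) and
  Lemma~\ref{lem:window}, on $W$ we have
  \begin{equation}
    \label{eq:top}
    |D^r\Phi|\leq C\lambda^{r-1}\sum_{i<Nq}Df^i
    \leq\frac{C\lambda^{r-1}}{m}\leq CM^{-(r+1)/2}.
  \end{equation}
  Since $L^r=M^{r-1/4}$, it follows that
  $L^r\|D^r\Phi\|_W\leq CM^{r/2-3/4}=CM^{k+1/4}$. The Denjoy--Koksma
  inequality gives $\|\Phi\|\leq V_j$. Now apply
  (\ref{eq:interpolation}).
\end{proof}

\section{Averaging and localization}
\label{sec:averaging}

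The next proposition is the main step. Proposition~\ref{pro:local}
controls a derivative at the cost of a factor $L^{-1}$, and we
integrate that derivative over an interval of length only $M$. The
gain $M/L=M^\delta$ can then be repeated.

\begin{proposition}
  \label{pro:variation}
  $V_J\leq CM^{k+1/4}$.
\end{proposition}

\begin{proof}
  Let $0\leq j<J$. The intervals $f^b(I(x^\star))$, $0\leq b<2q$,
  cover the circle, and $\phi_{j+1}=\frac1q\Bs^q\phi_j$. Changing
  variables in each of these intervals, and using
  Proposition~\ref{pro:local} with $s=1$, we find
  \[
    V_{j+1}\leq\frac1q\sum_{b=0}^{2q-1}\int_{I(x^\star)}
    \big|D\big((\Bs^q\phi_j)\circ f^b\big)\big|
    \leq C\,\frac ML\,\big(V_j+M^{k+1/4}\big)
    =CM^\delta\big(V_j+M^{k+1/4}\big).
  \]
  We start from $V_0\leq1$ and apply this $J$ times, where $J$ does
  not depend on $n$. The result is
  $V_J\leq C(M^{J\delta}+M^{k+1/4})$, and $J\delta=r/2=k+1$.
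\end{proof}

So far derivatives are controlled only on $W$. To move the whole
cocycle there, we use a smooth version of the partition of the circle
into $q_{n+1}$ iterates of $I_n(x)$ and $q_n$ iterates of
$I_{n+1}(x)$.

\begin{lemma}
  \label{lem:partition}
  There are $\chi_n,\chi_{n+1}\in C^r(\T)$, vanishing outside $W+\Z$,
  such that
  \begin{equation}
    \label{eq:partition}
    \Bs^{q_{n+1}}\chi_n-\Bs^{q_n}\chi_{n+1}=(-1)^n
  \end{equation}
  and $\|D^s\chi_\nu\|\leq CM^{-s}$ for $\nu\in\{n,n+1\}$ and
  $0\leq s\leq r$.
\end{lemma}

\begin{proof}
  Fix a smooth function $\zeta\geq0$ with support in $(0,1)$ and
  integral $1$. Let $h$ be a primitive of the $1$-periodic function
  that equals $M^{-1}\zeta((x-x^\star)/M)$ on $[x^\star,x^\star+1]$.
  Then $h$ is nondecreasing, it is locally constant outside
  $[x^\star,x^\star+M]+\Z$, and
  \[
    h(x+1)=h(x)+1,\qquad \|D^lh\|\leq CM^{-l}\quad(1\leq l\leq r).
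  \]
  Define $\chi_\nu=h\circ f_\nu-h$. The function $\eta=h\circ f-h$ is
  periodic, and $\chi_\nu=\Bs^{q_\nu}\eta-p_\nu$. Since $\Bs^{q_n}$
  and $\Bs^{q_{n+1}}$ commute, the left side of (\ref{eq:partition})
  equals $q_np_{n+1}-q_{n+1}p_n$, which is $(-1)^n$ by (\ref{eq:det}).

  The map $f_\nu$ moves points by at most $M_\nu\leq M$. Hence
  $|\chi_\nu|\leq1$, and $\chi_\nu$ vanishes outside
  $[x^\star-M,x^\star+2M]+\Z\subset W+\Z$. On $W$, the Denjoy
  inequality, (\ref{eq:yoccoz}) and Lemma~\ref{lem:window} give
  $|D^tf_\nu|\leq C\lambda^{t-1}\leq CM^{1-t}$ for $1\leq t\leq r$. So
  every term (\ref{eq:faa}) of $D^s(h\circ f_\nu)$ is bounded on $W$
  by $CM^{-l}M^{l-s}=CM^{-s}$, as is $D^sh$.
\end{proof}

\section{Proof of Theorems A and B}
\label{sec:proof}

Both theorems follow from a quantitative statement about the
cohomological equation.

\begin{theorem}
  \label{thm:quantitative}
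  Let $k\geq1$, $r=2k+2$, and let $F$ be an orientation-preserving
  $C^r$ diffeomorphism of $\T$ with irrational rotation number. There
  are $C$ and $n_0$ such that, for every $n\geq n_0$, every
  $\phi\in C^r(\T)$ with $\int\phi\dd\mu=0$ is cohomologous to a
  function $\xi\in C^r(\T)$ satisfying
  \[
    \|\xi\|_{C^k}\leq C\,\|\phi\|_{C^r}\,M_n^{1/4}.
  \]
\end{theorem}

Indeed, let $T$ be an invariant distribution of order at most $k$. For
$\phi$ as in the theorem we have
$|T(\phi)|=|T(\xi)|\leq C\|T\|\,\|\phi\|_{C^r}M_n^{1/4}$ for all large
$n$, so $T(\phi)=0$. Thus $T$ agrees with $T(1)\mu$ on $C^r(\T)$, and
by density on $C^k(\T)$. This proves Theorem~B, and with it Theorem~A.

\begin{proof}[Proof of Theorem~\ref{thm:quantitative}]
  We may assume that $\|\phi\|_{C^r}\leq1$. Put $\psi=\phi_J$. For any
  $\chi\in C^r(\T)$ and $1\leq a\leq q$,
  \[
    (\psi\circ f^q)\cdot\Bs^a\chi
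    =\sum_{i=0}^{a-1}\big((\psi\circ f^{q-i})\,\chi\big)\circ f^i
    \;\sim\;\chi\cdot\big((\Bs^a\psi)\circ f^{q-a+1}\big).
  \]
  Multiplying (\ref{eq:partition}) by $(-1)^n\psi\circ f^q$, we
  therefore obtain
  \[
    \phi\;\sim\;\psi\circ f^q\;\sim\;
    \xi:=(-1)^n\big(\chi_n\Phi_1-\chi_{n+1}\Phi_2\big),
  \]
  where
  \[
    \Phi_1=(\Bs^{q_{n+1}}\psi)\circ f,\qquad
    \Phi_2=(\Bs^{q_n}\psi)\circ f^{q-q_n+1}.
  \]
  By Propositions~\ref{pro:local} and~\ref{pro:variation}, and since
  $L\geq M$, the derivatives of order $s\leq k$ of $\Phi_1$ and
  $\Phi_2$ are bounded on $W$ by $CM^{k+1/4-s}$. The periodic
  functions $\chi_n$ and $\chi_{n+1}$ vanish outside $W+\Z$, and their
  derivatives of order $s$ are bounded by $CM^{-s}$. The Leibniz rule
  now gives
  \[
    \|D^s\xi\|\leq CM^{k+1/4-s}\leq CM^{1/4},
    \qquad 0\leq s\leq k. \qedhere
  \]
\end{proof}

\end{document}
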